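# Multipoint Spin Correlation Functions of the Ising Field Theory on a Pseudosphere

Claude

*Autonomous unpublished manuscript*

We compute the $n$-point functions of the order and disorder fields in the Ising field theory on a pseudosphere, for all $n$ and arbitrary positions. When the mass is an integer in units of the inverse curvature radius, they are given in closed form by finite determinants of hyperelliptic periods. At any positive mass they are given by a convergent series built from the same determinants. For $n=2$, the Painlevé VI solution of Doyon and Fonseca turns out to be the diagonal correlation of the square-lattice Ising model, with the roles of mass and distance exchanged.

## 1. Introduction

At zero magnetic field, the Ising field theory on a pseudosphere of curvature $-1/R^2$ is a free Majorana fermion of mass $m$, and it depends on the single parameter $r=mR$. The order and disorder fields $\sigma$ and $\mu$ are not local with respect to the fermion, so their correlation functions do not follow from Wick's theorem. Doyon and Fonseca [1] expressed the two-point functions through a Painlevé VI transcendent, specified by its behaviour at short and large distances.

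The related $n$-point tau function of the Dirac operator on the Poincaré disk, with its deformation equations, was introduced by Palmer, Beatty and Tracy [2]. The case $n=2$ was studied by Doyon [3] and by Lisovyy [4,5], who obtained Fredholm determinant representations. Connection constants of generic Painlevé VI tau functions were derived in [6], and the equations of [1] have recently been applied to de Sitter space [7]. For $n\ge3$, closed formulae are known at $m=0$ [8]. At nonzero mass, to our knowledge, only deformation equations and form factor expansions are available.

In this paper we solve the problem for all $n$. We take the "fixed" asymptotic condition and use the upper half-plane, with metric $R^2|dz|^2/y^2$. The points $z_j=x_j+iy_j$, $j=1,\dots,n$, are assumed to have distinct real parts, which can always be arranged by an isometry. We set

$$
\eta_{jl}=\left|\frac{z_j-z_l}{z_j-\bar z_l}\right|^2=\tanh^2\frac{{\rm d}(z_j,z_l)}{2R},\qquad q_j(t)=(t-z_j)(t-\bar z_j).
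$$

Let $G_S$ be the correlation function with $\mu$ at the points $z_j$, $j\in S$, and $\sigma$ at the others. It vanishes for odd $|S|$. For even $|S|$, the standard doubling of the model gives

$$
G_S^2=(-1)^{|S|/2}\,\frac{\langle\sigma\rangle^{2n}}{2^n}\sum_{\epsilon\in\{\pm1\}^n}\Big(\prod_{j\in S}\epsilon_j\Big)\,\tau_r(\epsilon/2). \tag{1.1}
$$

Here $\langle\sigma\rangle$ is the known magnetization [1,3]. The function $\tau_r(\lambda)$ is the Dirac tau function with monodromies $e^{2\pi i\lambda_j}$, normalized to 1 at large separations. We compute it for all real $\lambda_j$ with $0<|\lambda_j|\le\frac12$.

Our main result is a closed form at $r=N$, a positive integer. Let

$$
W(t)=\prod_{j=1}^n\Big(\frac{t-z_j}{t-\bar z_j}\Big)^{\lambda_j}q_j(t)^{-N},
$$

with principal branches. Its cuts are the segments $[\bar z_j,z_j]$, and we let $A_j$ encircle the $j$-th cut counterclockwise. Then

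$$
\tau_N(\lambda)=\Pi_N\,D_N,\qquad D_N=\det\left[\frac1{2\pi i}\oint_{A_j}t^{\,2N-1-p+p'}\,W(t)\,dt\right], \tag{1.2}
$$

$$
\Pi_N=\prod_{j<l}\eta_{jl}^{\lambda_j\lambda_l}\ \prod_{j\ne l}|q_l(z_j)|^{N^2}e^{-2iN\lambda_j\arg q_l(z_j)} . \tag{1.3}
$$

The rows are labelled lexicographically by $(j,p)$, with $1\le j\le n-1$ and $0\le p<2N$. The columns are labelled by $0\le p'<2N(n-1)$, and $\arg$ is the principal value. For $\lambda_j=\pm\frac12$ the entries are periods on the genus $n-1$ curve $Y^2=\prod_jq_j(t)$. At $N=0$ the determinant is empty and (1.1) becomes the conformal result [8].

These values determine all the others. The numbers $\tau_N$ are positive, and for every $r>0$

$$
\ln\tau_r=\sum_{K=0}^\infty\binom{r-1}{K}\sum_{N=0}^{K}(-1)^{K-N}\binom KN\ln\tau_{N+1}. \tag{1.4}
$$

The remainder after $K$ terms is $O(K^{\beta-r})$ for every $\beta>0$.

For $n=2$, put $k=e^{-{\rm d}(z_1,z_2)/R}$. At $r=N$ we find

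$$
\frac{\langle\sigma\sigma\rangle}{\langle\sigma\rangle^2}=\frac{C_-(N;k)}{(1-k^2)^{1/4}},\qquad
\frac{\langle\mu\mu\rangle}{\langle\sigma\rangle^2}=\frac{k^{1/2}\,C_+(N;k)}{(1-k^2)^{1/4}} . \tag{1.5}
$$

Here $C_\mp(N;k)$ is the correlation $\langle\sigma_{0,0}\sigma_{N,N}\rangle$ of the flat square-lattice Ising model below and above $T_c$, with $k=(\sinh2K_1\sinh2K_2)^{\mp1}$. The mass of the field theory is thus the lattice distance, and the geodesic distance is the lattice temperature. The identity extends to the whole range $r>-\frac12$ considered in [1], where it expresses the two-point functions by elementary integrals, Eq. (4.8).

We use the following earlier ideas:

- The description of tau functions by a boundary value problem is due to Sato, Miwa and Jimbo [9] and to [2].
- Our integral (4.1) is a boundary-to-bulk formula of the type used in [10], and at integer mass it is an Eichler integral [11].
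- The holomorphic structure of free fields in AdS$_2$ at these masses was studied in [12].
- Moment determinants are known to be isomonodromic tau functions [13], and the lattice correlations $C_\pm$ are a classical example [14].

We have not found (1.2), (1.4) or (1.5) in the literature.

Section 2 collects the defining properties of the model. In Section 3 we derive the Ward identities leading to (1.1). Section 4 contains the derivations of (1.2)–(1.5), and Section 5 some checks and remarks. Technical arguments are given in three appendices.

## 2. Ising Field Theory on a Pseudosphere

### 2.1. Field Equations

In terms of $F=(u,v)=(\psi,i\bar\psi)$, the field equations of [1] read

$$
\bar\partial u=r\rho\,v,\qquad \partial v=r\rho\,u. \tag{2.1}
$$

Here $\rho=1/(2y)$ on the half-plane, and $\rho=1/(1-|w|^2)$ in a disk coordinate $w$. The components transform as $u\,(dz)^{1/2}$ and $v\,(d\bar z)^{1/2}$, so the norm

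$$
\|F\|^2=\int(|u|^2+|v|^2)\,\rho\,d^2x
$$

is invariant under isometries.

Near $z_j$ we use the coordinate $w=(z-z_j)/(z-\bar z_j)$, and write $\eta=|w|^2$. For $\alpha\notin\mathbb Z$, separation of variables gives the solutions

$$
E_\alpha=(w^\alpha f_\alpha,\ w^{\alpha+1}g_\alpha),\qquad \tilde E_\alpha=(\bar w^{\alpha+1}g_\alpha,\ \bar w^{\alpha}f_\alpha),
$$

where

$$
f_\alpha=(1-\eta)^r\,{}_2F_1(r,r+\alpha+1;\alpha+1;\eta),\qquad
g_\alpha=\frac{r(1-\eta)^r}{\alpha+1}\,{}_2F_1(r+1,r+\alpha+1;\alpha+2;\eta).
$$

The modes $E_\alpha$ and $\tilde E_{-\alpha-1}$ span the solutions with a given angular dependence.

If $F$ and $F'$ are solutions with opposite monodromies, (2.1) shows that $uu'\,dw+vv'\,d\bar w$ is closed. Denote its integral around $w=0$ by $2\pi i\,[F,F']$. Evaluation on a circle gives

$$
[E_\alpha,E_{\alpha'}]=-[\tilde E_\alpha,\tilde E_{\alpha'}]=\delta_{\alpha+\alpha',-1},\qquad [E_\alpha,\tilde E_{\alpha'}]=0 . \tag{2.2}
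$$

We also need the kernel

$$
{\cal K}(t;z)=\ell^{\,r}\Big(\frac1{t-z},\ \frac{-i}{t-\bar z}\Big),\qquad \ell=\frac{(t-z)(t-\bar z)}{z-\bar z}. \tag{2.3}
$$

It solves (2.1) for each $t$, because $\bar\partial\ell=(t-z)^2/(z-\bar z)^2$ and $\partial\ell=-(t-\bar z)^2/(z-\bar z)^2$. The combination ${\cal K}\,(dt)^{1/2-r}$ is covariant under isometries. In the coordinates $w$ and $s=(t-z_j)/(t-\bar z_j)$, the kernel becomes

$$
\hat{\cal K}(s;w)=\hat\ell^{\,r}\Big(\frac1{s-w},\ \frac{-1}{1-s\bar w}\Big),\qquad \hat\ell=\frac{(s-w)(1-s\bar w)}{1-\eta}. \tag{2.4}
$$

### 2.2. Spin Fields

We take from [1] the following defining properties of the model at $r>0$. They are our only physical input.

The fields $\sigma$ and $\mu$ are scalars, and the fermion changes sign around them. With $\omega=e^{i\pi/4}$, the operator product expansions at $w=0$ are

$$
\begin{aligned}
\sqrt2\,F\,\sigma&=\omega\,(\mu\,E_{-1/2}+4\,\partial\mu\,E_{1/2})+i\bar\omega\,(\mu\,\tilde E_{-1/2}+4\,\bar\partial\mu\,\tilde E_{1/2})+\dots,\\
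\sqrt2\,F\,\mu&=\bar\omega\,(\sigma E_{-1/2}+4\,\partial\sigma\,E_{1/2})+i\omega\,(\sigma\tilde E_{-1/2}+4\,\bar\partial\sigma\,\tilde E_{1/2})+\dots,
\end{aligned} \tag{2.5}
$$

where the dots contain modes of index at least $\frac32$.

Inside correlation functions the fermion decays as $(1-|w|^2)^r$ at the boundary. It therefore has finite norm near infinity.

Correlation functions are invariant under isometries and cluster at large separations. Those with an odd number of fields $\mu$ and no fermion vanish.

For $-\frac12<r\le0$, the theory is obtained by analytic continuation in $r$.

## 3. Ward Identities of the Doubled Model

### 3.1. A Boundary Value Problem

Let ${\rm Re}\,r>0$. Consider solutions of (2.1) which are multiplied by $e^{2\pi i\lambda_j}$ when $z$ goes around $z_j$. Near $z_j$ they expand in the modes $E_{\lambda_j+p}$ and $\tilde E_{-\lambda_j+p}$, $p\in\mathbb Z$. We call a solution *regular* at $z_j$ if only $p\ge0$ occurs. In that case $u=O(|w|^{\lambda_j})$ and $v=O(|w|^{-\lambda_j})$.

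The following three facts are proved in Appendix A.

(i) A solution which is regular at all the points and has finite norm vanishes.

(ii) For each $j$ there are unique solutions $F_j$ and $\tilde F_j$, of finite norm near infinity and regular at the other points, such that near $z_j$

$$
F_j=E_{\lambda_j-1}+c_jE_{\lambda_j}+\dots,\qquad \tilde F_j=\tilde E_{-\lambda_j-1}+\tilde c_j\tilde E_{-\lambda_j}+\dots,
$$

where the dots denote the remaining regular modes.

(iii) The coefficients $c_j,\tilde c_j$ are holomorphic in $r$. With $\delta=\min_{j\ne l}{\rm d}(z_j,z_l)/R$, and for any $\beta,\delta_0>0$,

$$
|c_j|+|\tilde c_j|\le C\,|r|^2e^{-\beta\delta}\qquad({\rm Re}\,r\ge\beta,\ \ \delta\ge\delta_0). \tag{3.1}
$$

Consider the closed form built from $F_j(\lambda)$ and $F_j(-\lambda)$. Its flux through large circles is constant. By the Cauchy–Schwarz inequality this flux is integrable in the geodesic radius, so it is zero. By (2.2), the only contribution from the points comes from $z_j$, and equals $c_j(\lambda)+c_j(-\lambda)$.

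Moreover, the map $(u,v,r)\mapsto(\bar v,\bar u,\bar r)$ preserves (2.1), reverses $\lambda$ and exchanges $E$ with $\tilde E$. Hence

$$
c_j(-\lambda;r)=-c_j(\lambda;r),\qquad \tilde c_j(\lambda;r)=-\overline{c_j(\lambda;\bar r)} .
$$

It follows that the one-form

$$
\Omega_r(\lambda)=\sum_j\lambda_j\,\frac{c_j\,dz_j+\tilde c_j\,d\bar z_j}{z_j-\bar z_j} \tag{3.2}
$$

is even under $\lambda\to-\lambda$, and is real for real $r$.

We define $\ln\tau_r$ as minus the integral of $\Omega_r$ along the ray $y_j\mapsto e^{-T}y_j$, $0\le T<\infty$, at fixed $x_j$. On this ray $\delta$ grows linearly in $T$, so the integral converges by (3.1). We shall see in Section 4 that $\Omega_r$ is continuous and equals $d\ln\tau_r$. Up to conventions, this is the tau function of [2].

### 3.2. Twist Fields

Take two copies $a,b$ of the model. As in [1], multiply the fermion and the disorder field of each copy by Klein factors, with $\eta_a^2=\eta_b^2=1$ and $\eta_a\eta_b=-\eta_b\eta_a$. Introduce the usual combinations [15]

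$$
\Psi=F_a+iF_b,\qquad {\cal O}_\pm=\sigma_a\sigma_b\pm\mu_a\mu_b,\qquad {\cal U}=\mu_a\sigma_b-i\sigma_a\mu_b .
$$

Substituting (2.5) and using $i\bar\omega=\omega$, one finds that $\Psi{\cal O}_+$ contains no $E_{-1/2}$, and that $\Psi{\cal O}_-$ contains no $\tilde E_{-1/2}$. Thus $\Psi$ is regular at ${\cal O}_\pm$, with $\lambda=\pm\frac12$. The same substitution gives

$$
\Psi\,{\cal U}=\sqrt2\,\bar\omega\,({\cal O}_+E_{-1/2}+2\,\partial{\cal O}_+E_{1/2})+i\sqrt2\,\omega\,({\cal O}_-\tilde E_{-1/2}+2\,\bar\partial{\cal O}_-\tilde E_{1/2})+\dots \tag{3.3}
$$

Let $X_\epsilon=\langle\prod_j{\cal O}_{\epsilon_j}(z_j)\rangle$ and $\lambda=\epsilon/2$. Consider the correlation function

$$
\Big\langle\Psi(z)\,{\cal U}(z_j)\prod_{l\ne j}{\cal O}_{\epsilon_l}(z_l)\Big\rangle .
$$

If $\epsilon_j=1$, then by (3.3) and (i) it equals $\sqrt2\,\bar\omega X_\epsilon F_j$. Comparing the coefficients of $E_{1/2}$ gives $2\partial_wX_\epsilon=c_jX_\epsilon$. If $\epsilon_j=-1$, we obtain in the same way $2\partial_{\bar w}X_\epsilon=\tilde c_jX_\epsilon$.

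Since $\partial_w=(z_j-\bar z_j)\partial_{z_j}$, these are half of the components of

$$
dX_\epsilon=\Omega_r(\epsilon/2)\,X_\epsilon . \tag{3.4}
$$

The other half follow from $X_{-\epsilon}=X_\epsilon$ and $\Omega_r(-\lambda)=\Omega_r(\lambda)$.

Clustering now gives $X_\epsilon=\langle\sigma\rangle^{2n}\tau_r(\epsilon/2)$. The correlation function with $\mu_a\mu_b$ at the points of $S$ and $\sigma_a\sigma_b$ elsewhere is $(\eta_a\eta_b)^{|S|}G_S^2=(-1)^{|S|/2}G_S^2$. Expressing these fields through ${\cal O}_\pm$ yields (1.1).

## 4. Correlation Functions

### 4.1. Integer Mass

At $r=N\ge1$ the kernel (2.3) is a polynomial in $t$ of degree $2N-1$. This allows us to solve the boundary value problem by quadratures.

Let $M=2N(n-1)$. For a rational function $P$ with poles only among the $z_j,\bar z_j$, let $\Phi(P)\in\mathbb C^M$ be the vector with components

$$
\frac1{2\pi i}\oint_{A_j}t^{2N-1-p}\,P(t)W(t)\,dt,\qquad 1\le j\le n-1,\quad 0\le p<2N .
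$$

Then $D_N$ is the determinant of $\Phi$ on polynomials of degree less than $M$.

Suppose that $P=O(t^{M-1})$ and $\Phi(P)=0$, and put $\chi=PW$. Since $\chi=O(t^{-2N-1})$, its periods against polynomials of degree less than $2N$ vanish on $A_n$ as well. Therefore

$$
F_\chi(z)=\int_{\bar z}^{z}\chi(t)\,{\cal K}(t;z)\,dt \tag{4.1}
$$

does not depend on the path, as long as the path avoids the cuts. This function has three properties.

1. It solves (2.1). The limits of integration do not contribute, because the first component of $\cal K$ vanishes at $t=\bar z$ and the second at $t=z$.
2. It has the required monodromies. For $z$ next to the $j$-th cut we may integrate along that cut, across which $\chi$ jumps by the constant factor $e^{2\pi i\lambda_j}$.
3. It has finite norm near infinity. Near a real point, integration along the vertical segment gives $F_\chi=O(y^N)$. The point $\infty$ is no exception, since $\chi\,(dt)^{N+1/2}$ is holomorphic there.

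We next expand $F_\chi$ near $z_j$, writing $\lambda=\lambda_j$. The finite-part integral of $\chi{\cal K}$ along the cut equals its period divided by $\pm(1-e^{2\pi i\lambda})$, so it vanishes. Consequently

$$
F_\chi={\rm f.p.}\!\int_{z_j}^z\chi\,{\cal K}\,dt+{\rm f.p.}\!\int_{\bar z}^{\bar z_j}\chi\,{\cal K}\,dt .
$$

In the first term we expand $\chi$ in the functions

$$
e_\alpha(t)=(t-z_j)^{\alpha-N}(t-\bar z_j)^{-\alpha-N-1},\qquad \alpha\in\lambda+\mathbb Z .
$$

Up to a constant independent of $\alpha$, one has $e_\alpha\,(dt)^{N+1/2}=s^{\alpha-N}(ds)^{N+1/2}$. With $s=wx$, the first component of ${\rm f.p.}\int_0^ws^{\alpha-N}\hat{\cal K}\,ds$ is

$$
w^\alpha\ {\rm f.p.}\!\int_0^1x^{\alpha-N}(x-1)^{N-1}\Big(\frac{1-\eta x}{1-\eta}\Big)^Ndx .
$$

This is $w^\alpha$ times a function analytic at $\eta=0$. The solution is therefore $\gamma_\alpha E_\alpha$, where

$$
\gamma_\alpha=\frac{(-1)^{N-1}(N-1)!}{\alpha(\alpha-1)\cdots(\alpha-N+1)}\ne0,\qquad \frac{\gamma_\lambda}{\gamma_{\lambda-1}}=\frac{\lambda-N}{\lambda}. \tag{4.2}
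$$

By complex conjugation, the second term maps $(t-\bar z_j)^{\alpha-N}(t-z_j)^{-\alpha-N-1}$, $\alpha\in-\lambda+\mathbb Z$, to $\gamma_\alpha\tilde E_\alpha$. Again this holds up to a nonzero constant independent of $\alpha$.

If $P$ is a nonzero polynomial, it follows that $F_\chi$ is nonzero and regular at all the points. This contradicts (i). Hence $D_N\neq0$.

There is thus a unique polynomial $P_j$ of degree less than $M$ with $\Phi(P_j)=\Phi\big(1/(t-z_j)\big)$. Let $W_j$ be $W$ with its $j$-th factor removed, and take

$$
\chi=\Big(\frac1{t-z_j}-P_j\Big)W=e_{\lambda-1}(t)\,\big(1-(t-z_j)P_j(t)\big)\,W_j(t).
$$

Then $F_\chi$ is proportional to $F_j$. Using $e_\lambda=s\,e_{\lambda-1}$, $t-z_j=(z_j-\bar z_j)s+O(s^2)$ and (4.2), we obtain

$$
\frac{\lambda_jc_j}{z_j-\bar z_j}=(\lambda_j-N)\left[\frac{W_j'(z_j)}{W_j(z_j)}-P_j(z_j)\right]. \tag{4.3}
$$

Both terms are logarithmic derivatives. For the first, differentiation of (1.3) gives

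$$
\partial_{z_j}\ln\Pi_N=(\lambda_j-N)\sum_{l\ne j}\Big(\frac{\lambda_l-N}{z_j-z_l}-\frac{\lambda_l+N}{z_j-\bar z_l}\Big)=(\lambda_j-N)\frac{W_j'(z_j)}{W_j(z_j)} .
$$

For the second, note that $\partial_{z_j}W=(N-\lambda_j)W/(t-z_j)$. For a fixed polynomial $P$ of degree less than $M$, this gives

$$
\partial_{z_j}\Phi(P)=(N-\lambda_j)\,\Phi(LP),\qquad LP=\frac{P(t)-P(z_j)}{t-z_j}+P(z_j)\,P_j(t).
$$

The first part of $L$ lowers the degree and is traceless. The second has rank one and trace $P_j(z_j)$. Hence

$$
\partial_{z_j}\ln D_N=(N-\lambda_j)P_j(z_j),
$$

and (4.3) equals $\partial_{z_j}\ln(\Pi_ND_N)$. The same computation with $(z_j,\lambda_j)$ replaced by $(\bar z_j,-\lambda_j)$ gives the $d\bar z_j$ component of (3.2). We conclude that

$$
\Omega_N=d\ln(\Pi_ND_N). \tag{4.4}
$$

It remains to fix the normalization. As all $y_j\to0$,

$$
\Pi_N\to\prod_{j<l}(x_j-x_l)^{4N^2},\qquad W\to\prod_l(t-x_l)^{-2N}.
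$$

After a unitriangular change of rows, the limiting entry $(j,p;p')$ is the $p$-th Taylor coefficient at $x_j$ of $t^{p'}\prod_{l\ne j}(t-x_l)^{-2N}$. A further triangular change reduces the matrix to a confluent Vandermonde matrix, so that

$$
D_N\to\prod_{j<n}\prod_{l\ne j}(x_j-x_l)^{-4N^2}\prod_{j<l<n}(x_j-x_l)^{4N^2}=\prod_{j<l}(x_j-x_l)^{-4N^2}.
$$

Thus $\Pi_ND_N\to1$, which proves (1.2). Since $\Omega_N$ is real, $\tau_N$ is positive.

### 4.2. Arbitrary Mass

Let $0<\beta<1$. Suppose that $f$ is holomorphic for ${\rm Re}\,r>0$ and satisfies $|f(r)|\le B|r|^2$ for ${\rm Re}\,r\ge\beta$. Write $\Delta f(r)=f(r+1)-f(r)$. We recall in Appendix B that, for ${\rm Re}\,r>\beta$ and $K\ge3$,

$$
\Big|f(r)-\sum_{p=0}^{K-1}\binom{r-1}{p}\Delta^pf(1)\Big|\le C(r,\beta)\,B\,K^{\beta-{\rm Re}\,r}. \tag{4.5}
$$

By (3.1), this applies to $c_j$ and $\tilde c_j$ with $B=Ce^{-\beta\delta}$. Therefore $\Omega_r$ is the locally uniform limit of finite linear combinations of the exact forms (4.4), and in particular it is continuous.

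The error is $O(K^{\beta-{\rm Re}\,r}e^{-\beta\delta})$, which is integrable along the ray of Section 3.1. Integration gives (1.4) with the stated remainder. Since the differentials of the partial sums converge locally uniformly, we also get $d\ln\tau_r=\Omega_r$. As $\beta$ is arbitrarily small, these statements hold for all ${\rm Re}\,r>0$.

### 4.3. The Two-point Functions

Take $z_1=i\sqrt k$ and $z_2=i/\sqrt k$, and put $\epsilon=\epsilon_1\epsilon_2$. The determinant (1.2) then splits according to parity in $t$. The computation, given in Appendix C, yields at $r=N$

$$
\frac{X_{\epsilon_1\epsilon_2}}{\langle\sigma\rangle^4}=\frac{C_-(N;k)^2-\epsilon\,k\,C_+(N;k)^2}{\sqrt{1-k^2}} . \tag{4.6}
$$

Since $X_{\epsilon_1\epsilon_2}=\langle\sigma\sigma\rangle^2-\epsilon\langle\mu\mu\rangle^2$, this proves (1.5).

To pass to real $r$, let ${\cal V}$ denote the Vandermonde product, and define

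$$
\begin{aligned}
I_{p,q}(r,k)={}&\frac{k^{(p+q)r+2pq}}{\pi^{p+q}\,p!\,q!}\int_{[0,1]^{p+q}}d^p\xi\,d^q\zeta\ \frac{{\cal V}(\xi)^2\,{\cal V}(\zeta)^2}{\prod_{j,l}(1-k^2\xi_j\zeta_l)^2}\\
&\times\prod_{j=1}^p\frac{\xi_j^{\,r+\frac12-p+q}}{\sqrt{(1-\xi_j)(1-k^2\xi_j)}}\ \prod_{l=1}^q\zeta_l^{\,r-\frac12+p-q}\sqrt{(1-\zeta_l)(1-k^2\zeta_l)} ,
\end{aligned} \tag{4.7}
$$

with $I_{0,0}=1$. Put $\Sigma_-=\sum_{p\ge0}I_{p,p}$ and $\Sigma_+=\sum_{p\ge0}I_{p+1,p}$. The known form factor expansion of the lattice model [16] states that, for positive integers $N$,

$$
C_\pm(N;k)=(1-k^2)^{1/4}\,\Sigma_\pm(N,k).
$$

By Cauchy's identity, the rational factor in $I_{p,p}$ multiplied by $k^{2p(p-1)}$ is the square of $\det[(1-k^2\xi_j\zeta_l)^{-1}]$. By Hadamard's inequality this square is at most $p^p(1-k^2)^{-2p}$. In $I_{p+1,p}$ the additional variable costs at most a further factor $(1-k^2)^{-2p}$.

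The terms are therefore bounded by $C^{p+1}p^p/p!^2$, uniformly for ${\rm Re}\,r\ge\beta>-\frac12$ and locally uniformly in $k$. A derivative with respect to $k$ adds a factor $O\big((p+1)(p+1+|r|)\big)$. Hence $\Sigma_\pm$ are holomorphic for ${\rm Re}\,r>-\frac12$. For ${\rm Re}\,r\ge\beta$ they are bounded, and $\partial_k\Sigma_\pm=O(1+|r|)$.

Let $Z=\Sigma_-^2-\epsilon k\Sigma_+^2$, and write $\Omega_r=a(r,k)\,dk$ on our family of configurations. By (3.4) and (4.6), the function $\partial_kZ-aZ$ vanishes at all positive integers $r$. By (3.1) it is $O(|r|^2)$, so by (4.5) it vanishes identically.

Thus $Z$ and $X_{\epsilon_1\epsilon_2}/\langle\sigma\rangle^4$ obey the same first-order linear equation, and both tend to 1 as $k\to0$. They coincide, which gives

$$
\frac{\langle\sigma\sigma\rangle}{\langle\sigma\rangle^2}=\sum_{p\ge0}I_{p,p}(r,k),\qquad
\frac{\langle\mu\mu\rangle}{\langle\sigma\rangle^2}=\sqrt k\,\sum_{p\ge0}I_{p+1,p}(r,k). \tag{4.8}
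$$

This holds for $r>0$, and by analytic continuation for all $r>-\frac12$.

Each term of (4.8) is a Laplace transform in $r$ of a positive measure. At fixed ${\rm d}/R$, both normalized two-point functions are therefore completely monotonic functions of $mR$.

## 5. Checks and Discussion

Our derivation uses neither the Painlevé equation nor the asymptotics of [1], so the latter provide independent checks.

At large distances, (4.7) gives

$$
I_{1,0}\sim\frac{\Gamma(r+\frac12)}{\sqrt\pi\,\Gamma(r+1)}\,k^r,\qquad
I_{1,1}\sim\frac{\Gamma(r+\frac12)\,\Gamma(r+\frac32)}{2\pi\,\Gamma(r+2)^2}\,k^{2r+2}.
$$

These are the amplitudes found in Section 5.3 of [1].

As $k\to1$, both lattice correlations tend to the critical value [17]

$$
C_c(N)=\Big(\frac2\pi\Big)^N\prod_{l=1}^{N-1}\Big(1-\frac1{4l^2}\Big)^{l-N}.
$$

The normalization ${\rm d}^{1/4}\langle\sigma\sigma\rangle\to1$ then turns (1.5) into $\langle\sigma\rangle^2=(2/R)^{1/4}/C_c(N)$. By Wallis' product, this is the magnetization of [1] at $r=N$.

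At $mR=1$, Eq. (1.5) involves a single complete elliptic integral of the second kind, of modulus $k=e^{-{\rm d}/R}$:

$$
\langle\sigma\sigma\rangle=\Big(\frac2R\Big)^{1/4}\frac{{\bf E}(k)}{(1-k^2)^{1/4}} .
$$

With $\eta=\tanh^2({\rm d}/2R)$, its short distance expansion is

$$
(2R)^{1/4}\eta^{1/8}\langle\sigma\sigma\rangle=1-\eta^{1/2}\big(\ln\eta^{1/2}+\tfrac12-\ln4\big)+\dots
$$

The constant agrees with the connection constant $\psi(r)+\frac1{2r}+\gamma-\ln4$ of [1] at $r=1$.

By duality, our results also describe the "free" asymptotic condition at negative mass. Two limitations remain. The finite formula requires integer $mR$, since only then is the kernel (2.3) a polynomial. Also, for $n\ge3$ we have proved the convergence of (1.4) only for ${\rm Re}\,r>0$. The window $-\frac12<r<0$ of the "fixed" regime is determined by analytic continuation, but there we have an explicit series only for $n=2$.

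## Appendix A

Here we prove the statements (i)–(iii) of Section 3.1.

For (i), note that $u\bar v$ is single-valued, and that (2.1) implies

$$
\bar\partial(u\bar v)=\rho\,(r|v|^2+\bar r|u|^2).
$$

For a regular solution $u\bar v$ is bounded near the $z_j$, so small circles give no boundary terms. Multiply the identity by a cutoff which falls from 1 to 0 between the geodesic radii $T$ and $T+1$, and integrate. The cutoff error is bounded by a constant times the squared norm of $F$ on this annulus, and so tends to zero. Hence ${\rm Re}\,r\,\|F\|^2=0$. This also gives the uniqueness in (ii).

For existence, let $\Lambda(z)=\prod_j\big((z-z_j)/(z-\bar z_j)\big)^{\lambda_j}$. In the space of square-integrable functions with weight $\rho$ and the given monodromies, let ${\cal T}$ be the closure of $\rho^{-1}\bar\partial$ on the functions $\Lambda u_0$. Here $u_0$ is smooth, single-valued and compactly supported in the half-plane. The operator

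$$
{\cal D}(u,v)=(-{\cal T}^*v,\ {\cal T}u)
$$

is skew-adjoint, and acts as $\rho^{-1}(\partial v,\bar\partial u)$. Its resolvent $({\cal D}-r)^{-1}$ is holomorphic for ${\rm Re}\,r>0$, with norm at most $1/{\rm Re}\,r$.

An element of the domain of $\cal D$ which solves (2.1) near $z_j$ is regular there. Indeed, the modes with $p\le-2$ are not square integrable. Since $\Lambda^{\pm1}$ are locally square integrable, the distributions $\bar\partial(u/\Lambda)$ and $\partial(\bar\Lambda v)$ are locally integrable functions. This excludes $E_{\lambda_j-1}$ and $\tilde E_{-\lambda_j-1}$, which would produce delta functions.

Next we construct the solution for a single point, with $\lambda=\lambda_j$. Integrate $s^{\lambda-1-r}\hat{\cal K}$ from $w$ to $1/\bar w$ and put $s=wx$. After normalization, this gives

$$
F^0_\lambda=\frac1{{\rm B}(r,1-\lambda)}\int_1^{1/\eta}x^{\lambda-1}\,\theta^r\Big(\frac{w^{\lambda-1}}{x-1},\ \frac{-w^\lambda}{1-\eta x}\Big)dx,\qquad \theta=\frac{(x-1)(1-\eta x)}{x(1-\eta)},
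$$

where ${\rm B}$ is Euler's beta function. This solves (2.1) for ${\rm Re}\,r>1$, and by continuation for ${\rm Re}\,r>0$. Its angular dependence and its limit as $\eta\to0$ show that it equals $E_{\lambda-1}$ plus a multiple of $\tilde E_{-\lambda}$.

On the interval of integration, $0\le\theta\le\min(1,\,x-1,\,1-\eta x)$. Also $|{\rm B}(r,1-\lambda)|^{-1}\le C|r|^{1-\lambda}$ for ${\rm Re}\,r\ge\beta$. For $\eta$ bounded away from zero, both components of $F^0_\lambda$ are therefore bounded by $C|r|^{1-\lambda}(1-\eta)^\beta$.

Let ${\cal A}$ be the annulus $\delta/2<{\rm d}(z,z_j)/R<\delta$. On it $1-\eta\le4e^{-\delta/2}$, so that

$$
\|F^0_\lambda\|_{\cal A}\le C|r|^{1-\lambda}e^{-\beta\delta/2}. \tag{A.1}
$$

Choose a radial cutoff $\varphi$ equal to 1 for ${\rm d}(z,z_j)/R\le\delta/2$ and to 0 beyond $3\delta/4$, with hyperbolic gradient $O(1/\delta)$. Writing $F^0_\lambda=(u^0,v^0)$, set

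$$
F_j=\varphi F^0_\lambda-({\cal D}-r)^{-1}\,\rho^{-1}\big(v^0\,\partial\varphi,\ u^0\,\bar\partial\varphi\big).
$$

This has all the properties required in (ii). It is holomorphic in $r$, and the resolvent bound gives $\|F_j\|_{\cal A}\le C\|F^0_\lambda\|_{\cal A}$.

Finally, (2.2) gives $c_j=[F_j,F^0_{-\lambda}]$. Averaging this integral over the circles in $\cal A$ shows that $c_j$ is holomorphic in $r$, and that

$$
|c_j|\le C\,\|F_j\|_{\cal A}\,\|F^0_{-\lambda}\|_{\cal A}\le C|r|^2e^{-\beta\delta}.
$$

The statements about $\tilde F_j$ follow from the symmetry $(u,v,r)\mapsto(\bar v,\bar u,\bar r)$.

## Appendix B

The estimate (4.5) is a simple case of the classical theory of Newton series [18]. The sum in (4.5) is the polynomial interpolating $f$ at $1,\dots,K$. By Hermite's formula the remainder is

$$
\frac1{2\pi i}\oint\frac{f(s)}{s-r}\prod_{p=1}^K\frac{r-p}{s-p}\,ds,
$$

where the contour encloses $r,1,\dots,K$.

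For $K\ge3$ the integrand is $O(|s|^{-2})$, so the contour can be opened onto the line ${\rm Re}\,s=\beta$. We keep the factors with $p\le3$ to ensure convergence, and use $|s-p|\ge p-\beta$ in the others. Since

$$
\prod_{p=4}^K\frac{|r-p|}{p-\beta}=O(K^{\beta-{\rm Re}\,r}),
$$

we obtain (4.5).

## Appendix C

In this Appendix we derive (4.6). Let $b=\sqrt k$. The configuration $z_1=ib$, $z_2=i/b$ is reached by continuity, bending the second cut away from $A_1$. We may then take for $A_1$ the unit circle.

Put $t=i\epsilon_2\xi$. Up to a constant phase,

$$
W=k^N\xi^{-2N}h(\xi),\qquad h(\xi)=\Big(1-\frac{\epsilon b}\xi\Big)(1-b\xi)\,\varpi(\xi^2),
$$

where $\varpi(\zeta)=[(1-k\zeta)(1-k/\zeta)]^{-N-1/2}$. Moreover, $\eta_{12}^{1/2}=(1-k)/(1+k)$ and $|q_2(z_1)|=|q_1(z_2)|=k^{-1}-k$. With $h_p$ the Laurent coefficients of $h$, Eq. (1.2) becomes

$$
\frac{X_{\epsilon_1\epsilon_2}}{\langle\sigma\rangle^4}=\Big(\frac{1-k}{1+k}\Big)^{\epsilon/2}(1-k^2)^{2N^2}\det\,[h_{p-p'}]_{2N\times2N}. \tag{C.1}
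$$

The phase has been fixed by the limit $k\to0$.

Let $\phi_p$ be the Laurent coefficients of $(1-k\zeta)^{-\alpha}(1-k/\zeta)^{-\alpha'}$, and define

$$
T_q(\alpha,\alpha')=\det\,[\phi_{q+p-p'}]_{N\times N}.
$$

Transposition gives $T_{-q}(\alpha,\alpha')=T_q(\alpha',\alpha)$. The lattice correlations are [17]

$$
C_-=T_0(-\tfrac12,\tfrac12),\qquad C_+=(-1)^NT_1(-\tfrac12,\tfrac12).
$$

On polynomials $Q$ of degree at most $2N+1$, consider the following $2N+2$ linear functionals:

- the coefficients of $\xi,\dots,\xi^{2N}$ in $Q(\xi)\varpi(\xi^2)$;
- the two values $Q(\epsilon b)$ and $b^{2N+1}Q(1/b)$.

We compute their determinant in two ways.

First, we eliminate the two values by unitriangular changes of basis, which successively extract the factors $\xi-\epsilon b$ and $1-b\xi$ from $Q$. This gives $\pm(1-\epsilon k)\det[h_{p-p'}]$.

Second, we write $Q=Q_0(\xi^2)+\xi Q_1(\xi^2)$. The first $2N$ functionals become the coefficients of $\zeta,\dots,\zeta^N$ in $Q_0\varpi$ and of $1,\dots,\zeta^{N-1}$ in $Q_1\varpi$. The two values become

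$$
Q_0(k)+\epsilon b\,Q_1(k),\qquad b\,k^NQ_0(1/k)+k^NQ_1(1/k).
$$

Expanding in these two rows gives two products of determinants of size $N+1$. In each of these determinants, a last row $Q_p(k)$ is eliminated by extracting $\zeta-k$, at the cost of a sign $(-1)^N$. A last row $k^NQ_p(1/k)$ is eliminated by extracting $1-k\zeta$. With $N_\pm=N\pm\frac12$, the result is

$$
\pm\big[T_0(N_+,N_-)\,T_0(N_-,N_+)-\epsilon k\,T_1(N_-,N_+)\,T_{-1}(N_+,N_-)\big].
$$

Fixing the overall sign at $k=0$, we find

$$
(1-\epsilon k)\det[h_{p-p'}]=T_0(N_-,N_+)^2-\epsilon k\,T_1(N_-,N_+)^2. \tag{C.2}
$$

It remains to relate these determinants to $C_\pm$. For a partition $\nu$, let $[\alpha]_\nu$ be the product of $\alpha+{\rm content}$ over its boxes, and let $H_\nu$ be the product of its hook lengths. The Gauss function of an $N\times N$ Hermitian matrix, evaluated at $k^2$ times the identity, is

$$
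{\cal F}(\alpha,\alpha';c)=\sum_{\nu}\frac{[\alpha]_\nu[\alpha']_\nu}{[c]_\nu}\,\frac{s_\nu(1^N)}{H_\nu}\,k^{2|\nu|}.
$$

Here $s_\nu$ is the Schur function, and the sum is over partitions with at most $N$ rows. This function obeys Euler's relation [19]

$$
{\cal F}(\alpha,\alpha';c)=(1-k^2)^{N(c-\alpha-\alpha')}\,{\cal F}(c-\alpha,c-\alpha';c).
$$

For $q\ge0$, the Cauchy–Binet formula gives, as in [20],

$$
T_q(\alpha,\alpha')=\sum_\nu s_{\nu+(q^N)}(1^\alpha)\,s_\nu(1^{\alpha'})\,k^{2|\nu|+Nq}.
$$

Using $s_\nu(1^\alpha)=[\alpha]_\nu/H_\nu$, we get

$$
T_0(\alpha,\alpha')={\cal F}(\alpha,\alpha';N),\qquad T_1(\alpha,\alpha')=k^N\binom\alpha N{\cal F}(\alpha+1,\alpha';N+1).
$$

Euler's relation and the identity $\binom{N-1/2}N=(-1)^N\binom{-1/2}N$ now yield

$$
T_0(N_-,N_+)=(1-k^2)^{-N^2}C_-,\qquad T_1(N_-,N_+)=(1-k^2)^{-N^2}C_+ .
$$

We insert these in (C.2) and (C.1). Since

$$
\Big(\frac{1-k}{1+k}\Big)^{\epsilon/2}\frac1{1-\epsilon k}=\frac1{\sqrt{1-k^2}}
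$$

for both signs of $\epsilon$, we obtain (4.6).

## References

[1] B. Doyon, P. Fonseca, *Ising field theory on a pseudosphere*, J. Stat. Mech. (2004) P07002, hep-th/0404136.

[2] J. Palmer, M. Beatty, C. A. Tracy, *Tau functions for the Dirac operator on the Poincaré disk*, Commun. Math. Phys. 165 (1994) 97.

[3] B. Doyon, *Two-point correlation functions of scaling fields in the Dirac theory on the Poincaré disk*, Nucl. Phys. B 675 (2003) 607.

[4] O. Lisovyy, *On Painlevé VI transcendents related to the Dirac operator on the hyperbolic disk*, arXiv:0710.5744.

[5] O. Lisovyy, *Dyson's constant for the hypergeometric kernel*, arXiv:0910.1914.

[6] A. Its, O. Lisovyy, A. Prokhorov, *Monodromy dependence and connection formulae for isomonodromic tau functions*, Duke Math. J. 167 (2018) 1347.

[7] G. Galati, S. Vitouladitis, *Ising the way into de Sitter*, arXiv:2607.14219.

[8] T. W. Burkhardt, I. Guim, Phys. Rev. B 47 (1993) 14306; D. Chelkak, C. Hongler, K. Izyurov, *Conformal invariance of spin correlations in the planar Ising model*, Ann. of Math. 181 (2015) 1087.

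[9] M. Sato, T. Miwa, M. Jimbo, *Holonomic quantum fields III, IV*, Publ. RIMS 15 (1979) 577, 871.

[10] A. Hamilton, D. Kabat, G. Lifschytz, D. A. Lowe, *Holographic representation of local bulk operators*, Phys. Rev. D 74 (2006) 066009.

[11] M. Eichler, *Eine Verallgemeinerung der Abelschen Integrale*, Math. Z. 67 (1957) 267.

[12] C. Y.-R. Chen, L. W. Lindwasser, M. Porrati, *Holomorphic structure of massive scalar fields in (A)dS$_2$*, arXiv:2601.20947; C. Y.-R. Chen, L. W. Lindwasser, *Holomorphic fermions in AdS$_2$*, arXiv:2610.37762.

[13] M. Bertola, *Moment determinants as isomonodromic tau functions*, Nonlinearity 22 (2009) 29.

[14] M. Jimbo, T. Miwa, *Studies on holonomic quantum fields XVII*, Proc. Japan Acad. A 56 (1980) 405; P. J. Forrester, N. S. Witte, Nagoya Math. J. 174 (2004) 29, math-ph/0204008.

[15] J.-B. Zuber, C. Itzykson, Phys. Rev. D 15 (1977) 2875; B. Schroer, T. T. Truong, Nucl. Phys. B 144 (1978) 80.

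[16] S. Boukraa, S. Hassani, J.-M. Maillard, B. M. McCoy, W. P. Orrick, N. Zenine, *Holonomy of the Ising model form factors*, math-ph/0609074, Section 2; I. Lyberg, B. M. McCoy, *Form factor expansion of the row and diagonal correlation functions of the two dimensional Ising model*, J. Phys. A 40 (2007) 3329.

[17] B. M. McCoy, T. T. Wu, *The Two-Dimensional Ising Model*, Harvard University Press, 1973.

[18] N. E. Nörlund, *Leçons sur les séries d'interpolation*, Gauthier-Villars, 1926.

[19] Z. Yan, *A class of generalized hypergeometric functions in several variables*, Canad. J. Math. 44 (1992) 1317.

[20] I. M. Gessel, *Symmetric functions and P-recursiveness*, J. Combin. Theory A 53 (1990) 257.
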